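\documentclass[aps,preprint,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Conductance Peak Distributions in Coupled Quantum Dots at Arbitrary Coupling and Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint distribution of the weights and phase rigidities of a resonance wavefunction is obtained exactly for any finite network of chaotic quantum dots, throughout the crossover from orthogonal to unitary symmetry. It determines the distributions of the widths and Coulomb blockade peak heights for arbitrary multichannel leads. The double dot is worked out explicitly for all fields, and at zero field its weight distribution reduces to a single integral. The known results for one dot in a weak field and for two dots in a strong field are limiting cases.
\end{abstract}

\pacs{73.23.Hk, 05.45.Mt, 73.21.La, 24.60.-k}
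\maketitle

The Coulomb blockade peaks of a chaotic quantum dot measure single resonance wavefunctions at the leads. The distributions of their heights were predicted by random matrix theory \cite{JSA} and then observed \cite{Exp}, both with and without time-reversal symmetry. Alhassid, Hormuzdiar and Whelan \cite{AHW} extended the theory, for arbitrary leads, to the crossover between the Gaussian orthogonal and unitary ensembles (GOE and GUE). In the crossover a wavefunction is Gaussian only when its phase rigidity is fixed, and the rigidity fluctuates from level to level \cite{SIFE,Rig}. These results, like later work on correlations between levels \cite{Adam}, assume that the wavefunction spreads ergodically over one dot.

This assumption fails in a system of tunnel-coupled dots, about which much less is known. Tschersich and Efetov \cite{TE} used supersymmetry to solve the case of two dots with fully broken time-reversal symmetry. Weak coupling has been treated in a two-level approximation \cite{KG}, and correlation functions of two dots in the crossover have been calculated diagrammatically \cite{ZMR}. At zero field the same ensemble describes isospin mixing in nuclei and coupled microwave billiards, where data have been analyzed with phenomenological distributions \cite{BGH}. Rigorous results cover couplings far below or far above the transition \cite{SYY}, and the transition itself in a non-Hermitian analog \cite{DF}.

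In this letter we solve the problem for any number of dots, with arbitrary level spacings, couplings, fields and Aharonov-Bohm phases. The main result is Eq.~(\ref{main}), which together with Eq.~(\ref{widths}) gives the width and peak distributions. Its explicit forms for a double dot are Eqs.~(\ref{double}) and (\ref{ell}). We work directly with the random matrix ensemble and control the limit of large dimension. The derivation starts from the Kac-Rice formula, whose use for eigenvector distributions was developed by Fyodorov and collaborators \cite{Fy,DF}.

We assume that the whole network has a single constant charging energy. For isolated resonances and $\Gamma\ll kT\ll\Delta$, where $\Delta$ is the mean level spacing, a peak has the height $G=(e^2/h)(\pi\bar\Gamma/4kT)\,g$ with \cite{Be}
\begin{equation}\label{peak}
g=\frac{2}{\bar\Gamma}\,\frac{\Gamma^l\Gamma^r}{\Gamma^l+\Gamma^r}\;.
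\end{equation}
Here $\Gamma^{l}$ and $\Gamma^{r}$ are the decay widths into the two leads, and $\bar\Gamma$ is the mean width per lead.

The network has $n$ dots with $N$ states each. Dot $j$ has level spacing $\Delta_j$, so that $\Delta^{-1}=\sum_j\Delta_j^{-1}$, and it contributes a fraction $p_j=\Delta/\Delta_j$ of the levels. We combine the standard ensembles for time-reversal breaking and for block mixing \cite{Ens}:
\begin{equation}\label{ens}
H_{jk}=\frac{\sqrt{\Delta_j\Delta_k}}{\pi}\,\hat H_{jk}\;,\qquad
\hat H_{jj}=S_j+iA_j\;,\qquad
\hat H_{jk}=e^{i\phi_{jk}}R_{jk}\quad(j\ne k)\;.
\end{equation}
The matrices $S_j=S_j^T$, $A_j=-A_j^T$ and $R_{jk}=R_{kj}^T$ are real, and their independent elements are centered Gaussians. The elements $(S_j)_{ab}$ have variance $N(1+\delta_{ab})$, those of $A_j$ have variance $x_j=\pi^2\lambda_j^2$, and those of $R_{jk}$ have variance $\beta_{jk}$. Thus $\lambda_j$ is the transition parameter of Ref.~\cite{AHW} for dot $j$, and $\beta_{jk}$ is the strength of a contact with many weak channels. The phases $\phi_{jk}=-\phi_{kj}$ describe fluxes through the loops of the network. The bonds with $\beta_{jk}>0$ form a connected graph. We let $N\to\infty$ with all other parameters fixed, and consider levels with $|E|\le{\rm const}\times N^{1/2}\Delta$.

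Let $\Psi=(\Psi_1,\ldots,\Psi_n)$ be a normalized eigenvector with a uniformly random overall phase. Its weight and complex phase rigidity in dot $j$ are
\begin{equation}\label{inv}
w_j=\frac{\Psi_j^\dagger\Psi_j}{p_j}\;,\qquad
\rho_j=\frac{\Psi_j^T\Psi_j}{\Psi_j^\dagger\Psi_j}\;.
\end{equation}
We shall also use
\[
y_j=(1-|\rho_j|^2)^{-1/2}\;,\qquad d_j=w_j/y_j\;,\qquad \rho_{jk}=e^{2i\phi_{jk}}\rho_k\;.
\]
The shape parameter $r$ of Ref.~\cite{AHW} is related to $y$ by $y=(r+1/r)/2$.

The ensemble is invariant under independent orthogonal rotations of the dots, and (\ref{inv}) are the only invariants of $\Psi$. The argument of Ref.~\cite{AHW} therefore applies to each dot separately. At fixed $w$ and $\rho$, the partial amplitudes $\gamma_c$ of real channels attached to dot $j$ become Gaussian as $N\to\infty$. Their covariances are $\langle\gamma_c^*\gamma_{c'}\rangle=w_jM_{cc'}$ and $\langle\gamma_c\gamma_{c'}\rangle=w_j\rho_jM_{cc'}$, where $M$ is the channel correlation matrix of the lead. In terms of its eigenvalues $M_c$, the distribution of $\Gamma=\sum_c|\gamma_c|^2$ at $w_j=1$ satisfies
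\begin{equation}\label{cond}
\int_0^\infty d\Gamma\,e^{-s\Gamma}P(\Gamma|\rho)=\prod_c\left[(1+sM_c)^2-s^2|\rho|^2M_c^2\right]^{-1/2}\;.
\end{equation}
The inverse transform is given in Ref.~\cite{AHW}. For one channel with $M=1$ it is $y\,e^{-y^2\Gamma}I_0(y^2|\rho|\Gamma)$. Leads on different dots are conditionally independent, and so are leads with mutually orthogonal channels on the same dot. For leads on dots $j$ and $k$ we thus have
\begin{equation}\label{widths}
P(\Gamma^l,\Gamma^r)=\int\prod_i dw_i\,d^2\rho_i\;P(w,\rho)\,
\frac{P^l(\Gamma^l/w_j|\rho_j)\,P^r(\Gamma^r/w_k|\rho_k)}{w_jw_k}\;,
\end{equation}
and $P(g)$ follows from (\ref{peak}). The problem is to find $P(w,\rho)$, which symmetry does not determine.

The vector with blocks $\psi_j\propto p_j^{-1/2}\Psi_j$ is a zero mode of ${\cal H}=\hat H-{\rm diag}(\epsilon_j)$, where $\epsilon_j=\pi E/\Delta_j$. For the moment we normalize it by $|\psi|=1$, write $w_j=|\psi_j|^2$, and take all $x_j>0$. For a function $F$ of the eigenvector, the Kac-Rice formula \cite{AW} reads
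\begin{equation}\label{KR}
\Delta\Big\langle\sum_\nu\delta(E-E_\nu)F(\Psi_\nu)\Big\rangle
=\int d\psi\,\delta(|\psi|^2-1)\Big(\sum_jp_jw_j\Big)F\,
\big\langle\delta({\cal H}\psi)\,(\det{\cal H}_\perp)^2\big\rangle\;.
\end{equation}
Here ${\cal H}_\perp$ is the restriction of ${\cal H}$ to $\psi^\perp$, and $\delta({\cal H}\psi)$ is taken in the hyperplane ${\rm Im}\,\psi^\dagger{\cal H}\psi=0$. The Jacobian of the eigenvalue equation is $(\det{\cal H}_\perp)^2\,\pi\sum_jp_jw_j/\Delta$. Its factor $\pi$ cancels against the projective measure $\pi^{-1}\delta(|\psi|^2-1)\,d\psi$.

The formula requires ${\cal H}\psi$ to have a nondegenerate Gaussian distribution, which is the case when all $d_j>0$. The remaining vectors are almost surely not eigenvectors if $N>n$, because their conditions outnumber their parameters. Indeed, with $n'$ nonzero blocks there are $2n'N-1$ parameters in $(E,\psi)$, and the diagonal blocks of ${\cal H}$ impose $n'(2N-1)$ independent Gaussian conditions. A block that is real up to a phase removes $N-1$ parameters. A vanishing block next to a nonzero one adds at least $N$ conditions.

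We evaluate (\ref{KR}) by solving the eigenvalue equation for the large matrices $S_j$. Let $X_j=({\rm Re}\,\psi_j,{\rm Im}\,\psi_j)$ and $\Sigma_j=X_j^TX_j$, so that $4\det\Sigma_j=d_j^2$. The two columns of $X_j$ span a plane in dot $j$, and we call the other $N-2$ directions transverse. The equation ${\cal H}\psi=0$ becomes
\[
(S_j-\epsilon_j)X_j=W_j\;,
\]
where the columns of $-W_j$ are the real and imaginary parts of $iA_j\psi_j+\sum_ke^{i\phi_{jk}}R_{jk}\psi_k$. It can be solved only if $X_j^TW_j$ is symmetric. This is the condition of current conservation,
\begin{equation}\label{current}
I_j\equiv\sum_k{\rm Im}\big(e^{i\phi_{jk}}\psi_j^\dagger R_{jk}\psi_k\big)=0\;.
\end{equation}
The equation then fixes the $2(N-2)+3$ elements of $S_j$ that involve the plane, and leaves the transverse block free. Integration over the fixed elements gives, for each dot,
\begin{equation}\label{Sint}
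\frac{(2\pi N)^{1/2-N}}{2(\det\Sigma_j)^{(N-1)/2}}\,
\exp\left[-\frac{\tr(\Sigma_j^{-1}W_j^{\perp T}W_j^\perp)}{2N}-\frac{\tr(\epsilon_j+s_j)^2}{4N}\right]\delta(I_j)\;.
\end{equation}
Here $W_j^\perp$ is the transverse part of $W_j$, and $s_j=\Sigma_j^{-1/2}X_j^TW_j\Sigma_j^{-1/2}$. The transverse equations contribute the power $-(N-2)/2$ of $\det\Sigma_j$, and those in the plane contribute $-1/2$. The factor $\delta(I_1)$ is to be omitted, since $\sum_jI_j={\rm Im}\,\psi^\dagger{\cal H}\psi$ vanishes identically. The powers of $\det\Sigma_j$ cancel against the Wishart measure,
\begin{equation}\label{Wishart}
d\psi_j\;\to\;\frac{(2\pi)^{N-1}}{2(N-2)!}\,(\det\Sigma_j)^{(N-1)/2}\,y_j^2\,dw_j\,d^2\rho_j\;.
\end{equation}

The elements of $A_j$ and $R_{jk}$ fall into three independent groups, with zero, one or two transverse indices. The currents involve only the first group. The bond currents in (\ref{current}) are independent and have variances
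\[
c_{jk}=\tfrac12\beta_{jk}w_jw_k(1-{\rm Re}\,\rho_j^*\rho_{jk})\;.
\]
By the matrix-tree theorem, the density of $(I_2,\ldots,I_n)$ at zero is $[(2\pi)^{n-1}{\cal T}]^{-1/2}$. Here ${\cal T}$ is the sum of the products $\prod c_{jk}$ over the spanning trees of the network.

The matrix $W_j^\perp$ involves only the second group. Its rows are independent and have a common $2\times2$ covariance $\Omega_j$. The first term in the exponent of (\ref{Sint}) therefore produces the factor
\[
D_N=\prod_j\det(1+\Sigma_j^{-1}\Omega_j/N)^{1-N/2}\;\to\;e^{-{\cal B}}\;,
\]
where
\begin{equation}\label{B}
{\cal B}=\frac12\sum_j\tr\Sigma_j^{-1}\Omega_j=\sum_jx_j(2y_j^2-1)+2\sum_{j<k}c_{jk}\,(d_j^{-2}+d_k^{-2})\;.
\end{equation}
After this reweighting the rows remain independent and Gaussian, with covariances reduced by $O(1/N)$.

We turn to the determinant. For $z=(a_2,\ldots,a_n,b_1,\ldots,b_n)$ and $a_1=0$, let $\varphi(z)$ be the vector with blocks $a_j\psi_j+b_j\psi_j^*$. The eigenvalue equation and its complex conjugate eliminate $S_j-\epsilon_j$ from $f(z)={\cal H}\varphi(z)$:
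\begin{equation}\label{f}
f_j(z)=2ib_jA_j\psi_j^*+\sum_kR_{jk}\left[(a_k-a_j)e^{i\phi_{jk}}\psi_k+(b_ke^{i\phi_{jk}}-b_je^{-i\phi_{jk}})\psi_k^*\right]\;.
\end{equation}
The Gram determinant of $\psi_j$ and $\psi_j^*$ is $d_j^2$, so that
\begin{equation}\label{block}
\det{\cal H}_\perp=\Big(\prod_jd_j^{-2}\Big)\det\begin{pmatrix}{\cal H}'&f^\perp\\ f^{\perp\dagger}&h\end{pmatrix}\;,\qquad z^\dagger hz'=\varphi(z)^\dagger f(z')\;.
\end{equation}
The transverse block ${\cal H}'$, the transverse part $f^\perp$ of $f$, and $h$ are independent. Conditioned on (\ref{current}), $h$ is a Hermitian Gaussian matrix of order $2n-1$ whose distribution does not depend on $N$. A row of $f^\perp$ in dot $j$ has limiting covariance $L_j$ and pseudocovariance $\tilde L_j$, which we read off from (\ref{f}):
\begin{align}\label{L}
z^\dagger L_jz&=4x_jw_j|b_j|^2+\sum_k\beta_{jk}w_k\,\delta_{jk}^\dagger\begin{pmatrix}1&\rho_{jk}^*\\ \rho_{jk}&1\end{pmatrix}\delta_{jk}\;,\nonumber\\
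z^T\tilde L_jz&=-4x_jw_j\rho_j^*b_j^2+\sum_k\beta_{jk}w_k\,\delta_{jk}^T\begin{pmatrix}\rho_{jk}&1\\ 1&\rho_{jk}^*\end{pmatrix}\delta_{jk}\;,
\end{align}
with $\delta_{jk}=(a_k-a_j,\;e^{2i\phi_{jk}}b_k-b_j)^T$.

The square of the block determinant is a Gaussian integral over two flavors of Grassmann variables. We denote them by $\chi_j^{1,2},\bar\chi_j^{1,2}$ in the transverse directions and by $z^{1,2},\bar z^{1,2}$ in the others. From an $m$-component $\chi$ we form six bilinears $q=(q_0,\vec q\,)$, with $\vec q=({\bf q},q_4,q_5)$:
\begin{equation}\label{q}
q_0=\bar\chi\chi\;,\quad {\bf q}=i\bar\chi\bm\sigma\chi\;,\quad q_4-iq_5=2\chi^1\!\cdot\chi^2\;,\quad q_4+iq_5=2\bar\chi^2\!\cdot\bar\chi^1\;.
\end{equation}
The Pauli matrices $\bm\sigma$ act on the flavors. Expanding in components gives
\begin{equation}\label{Fierz}
\int d\bar\chi\,d\chi\;e^{Y\cdot q}=(Y_0^2+\vec Y^2)^m\;,\qquad
\sum_{a,b}(\bar\chi_a\chi_b'+\bar\chi_b'\chi_a)^2=\vec q\cdot\vec q\,'-q_0q_0'\;.
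\end{equation}
The second identity performs the averages over ${\cal H}'$ and $f^\perp$. Each average adds its right-hand side to the exponent, with $\chi=\chi_j$ and the following choices. For $S_j$ the coefficient is $N/4$ and $\chi'=\chi_j$. For $A_j$ it is $x_j/4$ and $\chi'=i\chi_j$. For $R_{jk}$ it is $\beta_{jk}/2$ and $\chi'=e^{i\phi_{jk}}\chi_k$. For $f^\perp$ it is $1/2$, $\chi'$ is one transverse component of $f_j(z)$, and $q'$ is averaged.

Only the term from $S_j$ grows with $N$. For $\epsilon=O(N^{1/2})$ and any fixed complex $Y$ it satisfies
\begin{equation}\label{saddle}
\int d\bar\chi\,d\chi\;e^{N(\vec q^{\,2}-q_0^2)/4-\epsilon q_0+Y\cdot q}
=Z_N\,e^{\epsilon^2/2N}\left[\int d\hat n\;e^{2\vec Y\cdot\hat n}+o(1)\right]\;,
\end{equation}
where $Z_N=\frac43N^{2N-2}e^{-N}$ and $d\hat n$ is the normalized measure on the unit sphere $S^4$. To show this we decouple the quartic term, as is usual for GOE characteristic polynomials \cite{BH}, use the first identity in (\ref{Fierz}), and shift the contours. The left-hand side becomes
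\[
\int\frac{d^6\eta}{(\pi N)^3}\,(\vec\eta^{\,2}-\eta_0^2)^{N-2}\exp\left\{-\frac{(\vec\eta-\vec Y)^2-(i\eta_0-Y_0+\epsilon)^2}{N}\right\}\;.
\]
At $Y=0$ and $\epsilon=0$ this equals $\langle(\eta_++\eta_-)^4(\eta_+\eta_-)^{N-2}\rangle/12N^2$, where $\eta_\pm=|\vec\eta\,|\pm\eta_0$ are treated as independent Gaussians of variance $N$. The modulus of the integrand has peaks of width $N^{1/2}$ at $|\eta_\pm|\approx N$. The peaks with opposite signs are suppressed by $N^{-2}$, and the others give $Z_N$. On these, $|\vec\eta\,|/N\to1$ and $\eta_0$ is asymptotically Gaussian with variance $N/4$. Hence $e^{(\epsilon^2+2i\epsilon\eta_0)/N}$ averages to $e^{\epsilon^2/2N}$, and (\ref{saddle}) follows.

The same integral shows that the bracket in (\ref{saddle}) is entire in $Y$ and is bounded by $\exp[{\rm const}\,(1+|Y|+|Y|^2/N)]$. The other quartic terms can be linearized with $N$-independent Gaussian variables $Y$. By this bound the limit commutes with their averages, and by Cauchy's formula it commutes with the finite expansion in $z$. We may therefore set $q_{0j}=0$ and $\vec q_j=2\hat n_j$ in all the remaining terms. Writing $\hat n=({\bf n},\mu)$ with $\mu=n_4+in_5$, we find that they give $e^{\cal F}\Pi$, where
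\begin{align}
{\cal F}&=\sum_jx_j({\bf n}_j^2-|\mu_j|^2)+2\sum_{j<k}\beta_{jk}\left[{\bf n}_j\cdot{\bf n}_k+{\rm Re}\,(e^{2i\phi_{jk}}\mu_j\mu_k^*)\right]\;,\label{F}\\
\Pi&=\int d\bar z\,dz\,\big\langle e^{\bar zhz}\big\rangle\,
\exp\sum_j\left[i\bar z(L_j\otimes{\bf n}_j\!\cdot\!\bm\sigma)z+\mu_j\,z^1\tilde L_jz^2+\mu_j^*\,\bar z^2\tilde L_j^*\bar z^1\right]\;.\label{Pi}
\end{align}
Thus $\Pi$ is a Pfaffian of order $8n-4$, averaged over $h$ by Wick's theorem.

The factor $e^{\epsilon_j^2/2N}$ cancels the last term in the exponent of (\ref{Sint}) in the limit. By Stirling's formula, the constants in (\ref{Sint}), (\ref{Wishart}) and (\ref{saddle}) combine to $1/6\pi$ per dot. Apart from the factor $\delta(\sum_jw_j-1)\sum_jp_jw_j$ in (\ref{KR}), the resulting measure is homogeneous of degree $-1$ in $w$. This factor thus becomes $\delta(\sum_jp_jw_j-1)$ when we return to the normalization (\ref{inv}). We arrive at
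\begin{equation}\label{main}
P(w,\rho)=\delta\Big(\sum_jp_jw_j-1\Big)\left(\prod_j\frac{y_j^6}{6\pi w_j^4}\right)
\frac{e^{-{\cal B}}}{\sqrt{(2\pi)^{n-1}{\cal T}}}\int\prod_jd\hat n_j\;e^{\cal F}\,\Pi\;.
\end{equation}
The exponent ${\cal F}$ does not depend on the wavefunction, and $\Pi$ is a polynomial in the $\hat n_j$. The integrals over the spheres therefore supply only finitely many constants. For every network, $P(w,\rho)$ is $e^{-{\cal B}}{\cal T}^{-1/2}$ times a rational function.

It remains to justify the limit under the integral over $w$ and $\rho$. We have $D_N\le(1+2{\cal B}/N)^{1-N/2}$. For any $m$, this is at most ${\rm const}\times(1+{\cal B})^{-m}$ for all large $N$. In orthonormal frames of the planes, the elements of $h$ and $f^\perp$ have variances $O(1+{\cal B})$. The average of $(\det{\cal H}_\perp)^2/Z_N^n$ at fixed $h$ is a polynomial of fixed degree in $h$ and in the row covariances, with coefficients bounded in $N$. Its average over $h$ is thus bounded by a power of $1+{\cal B}$. So are $y_j$, $1/w_j$ and $1/{\cal T}$, by (\ref{B}) and the connectedness of the network. The finite-$N$ density is consequently bounded uniformly in $N$, and dominated convergence applies. These bounds need only one $x_j>0$, so the other $x_j$ can be sent to zero at fixed $N$. Hence (\ref{main}) holds in total variation, uniformly in $E$, whenever some $x_j>0$. We treat zero field below.

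Equation (\ref{main}) is normalized as it stands. The matrices $A_j$ and $R_{jk}$ have norms $O(N^{1/2})$, except with exponentially small probability. By Weyl's inequality they change the mean number of levels in $|E|\le KN^{1/2}\Delta$ by a relative amount $O(1/K)$. The limit (\ref{main}) does not depend on $E$ and $K$ is arbitrary, so its integral is one. The $p_j$ enter the limit of (\ref{KR}) linearly, and it follows also that $\langle w_j\rangle=1$ for each $j$.

As a first special case we take $n=1$. Then $h=2i\psi^TA\psi^*$ has variance $4xd^2$, and $\Pi=4xd^2[1+4x(y^2-1+{\bf n}^2)]$. On $S^4$ the length $|{\bf n}|$ has density $3{\bf n}^2$, and an integration by parts gives
\begin{equation}\label{single}
P(y^2)=2x\,e^{-2x(y^2-1)}\left[\phi_1+\Big(y^2-\frac1{2x}\Big)(1-\phi_1)\right]\;,\qquad
\phi_1=\int_0^1e^{-2x(1-s^2)}ds\;.
\end{equation}
This is the $r$-distribution that Ref.~\cite{AHW} inferred from the supersymmetric result of Fal'ko and Efetov \cite{SIFE}.

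For a double dot we can carry out (\ref{Pi}) explicitly at arbitrary fields. We gauge away $\phi_{12}$, put $\beta=\beta_{12}$ and $\alpha=2\beta$, and define
\begin{gather*}
u=\ln(d_2/d_1)\;,\qquad U=\cosh u\;,\qquad C=y_1y_2(1-{\rm Re}\,\rho_1^*\rho_2)\;,\qquad d{\cal A}_j=y_j^3\,d^2\rho_j\;,\\
\tau=\hat n_1\cdot\hat n_2\;,\qquad \vec m_{jk}=y_k({\bf n}_j,\rho_k^*\mu_j)\;,\qquad \Pi_j=4x_j(1+4x_j\vec m_{jj}^{\,2})\;.
\end{gather*}
The $\vec m_{jk}$ are regarded as real five-vectors. In the Klein model of the hyperbolic plane, $d{\cal A}$ is the area element and $C$ is the hyperbolic cosine of the distance between $\rho_1$ and $\rho_2$. We have ${\cal T}=\beta d_1d_2C/2$, and the bond term in ${\cal B}$ is $\alpha UC$. By homogeneity we may calculate $\Pi$ at $d_1d_2=1$.

The integrand of (\ref{Pi}) is a product of two field factors and a contact factor. The latter depends only on $(a,b)=(a_2-a_1,b_2-b_1)$. The field factor of dot $j$ is
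\[
1+\vec B_j\cdot\vec q(b_j)+d_j^2\Pi_j\,\delta(b_j)\;,\qquad \vec B_j=4x_jw_j({\bf n}_j,-\rho_j^*\mu_j)\;,
\]
where $\delta(b)=\bar b^1b^1\bar b^2b^2$. Integrating the product of the two field factors at fixed $b$ gives
\begin{equation}\label{conv}
\big(d_1^2\Pi_1+d_2^2\Pi_2+2\vec B_1\cdot\vec B_2\big)+\big(d_2^2\Pi_2\vec B_1+d_1^2\Pi_1\vec B_2\big)\cdot\vec q(b)+\Pi_1\Pi_2\,\delta(b)\;.
\end{equation}
We need the integrals of the contact factor against $1$, $\delta(b)$ and $\vec q(b)$.

In terms of $\zeta=a(1,i)^T+b(1,-i)^T$, the contact exponent is the sum of the six bilinears (\ref{q}) of $\zeta$, with a real symmetric $2\times2$ matrix $J_I$ inserted in the $I$th. These matrices are
\[
J_0=-T\equiv-X_1^TR_{12}X_2\;,\qquad \vec J=\beta(\hat n_1\Sigma_2+\hat n_2\Sigma_1)\;,
\]
and $T$ is symmetric because of (\ref{current}). We identify a symmetric matrix $T$ with the Minkowski vector $(T_{11}+T_{22},\,T_{11}-T_{22}+2iT_{12})$, whose square is $(T,T)=4\det T$. Then $\Sigma_j=d_j\omega_j$, where $\omega_j=y_j(1,\rho_j)$ are unit vectors with $(\omega_1,\omega_2)=C$.

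At fixed $T$, the integral over $a$ and $b$ is quartic in the $J_I$. It is invariant under Lorentz transformations. It is also invariant under rotations of the index $I$, which are induced by unimodular transformations of $\zeta^{1,2},\bar\zeta^{1,2}$. It is therefore a combination of $\tr O^2$ and $(\tr O)^2$, where $O=\sum_IJ_I\otimes J_I$ acts on Minkowski space. For diagonal $J_I$ the integral factorizes, and (\ref{Fierz}) fixes the combination to be
\begin{equation}\label{quartic}
2\tr O^2-(\tr O)^2\;.
\end{equation}
A unimodular congruence diagonalizes $\Sigma_1$ and $\Sigma_2$ simultaneously. In that frame $T_{11}$, $T_{22}$ and $T_{12}$ are independent, with variances $\beta/4$, $\beta/4$ and $\beta/8C$ after conditioning on $T_{12}=T_{21}$. Equivalently,
\begin{equation}\label{TT}
\langle T\otimes T\rangle=\frac{\beta}{2C}\,(\omega_1\otimes\omega_1+\omega_2\otimes\omega_2-1)\;.
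\end{equation}
Averaging (\ref{quartic}) gives $\beta^2E_4$. Setting $b=0$ and integrating over $a$ with (\ref{Fierz}) gives $\beta^2E_0$. Here
\begin{align}
E_4&=1+\frac{3}{4C^2}+\alpha\Big(2UC+3\tau+\frac UC\Big)+\alpha^2(\tau^2+2\tau UC+U^2+C^2-1)\;,\label{E4}\\
E_0&=\frac{y_1^2+y_2^2-1}{\alpha C}+e^u\vec m_{12}^{\,2}+e^{-u}\vec m_{21}^{\,2}+2\vec m_{11}\cdot\vec m_{22}\;.\label{E0}
\end{align}

An insertion of $\vec B\cdot\vec q(b)$ is a first variation of the inserted matrices. Its antisymmetric part averages to zero. Indeed, in the diagonal frame the reflection ${\rm diag}(1,-1)$ reverses this part, while it preserves $\Sigma_1$, $\Sigma_2$ and the distribution of $T$. The symmetric part is
\[
\delta J_I=\tfrac12(B_I,0)\quad(I=1,2,3)\;,\qquad \delta J_4=\tfrac12(0,B_4-iB_5)\;,\qquad \delta J_5=\tfrac12(0,B_5+iB_4)\;.
\]
It changes the average of (\ref{quartic}) by $\sum_I\big(\delta J_I,[8\langle O\rangle-4\tr\langle O\rangle]J_I\big)$. For $\vec B=\vec B_j$ we have $\sum_I(\delta J_I,n_{kI}\,\omega_l)=2x_jd_j\,\vec m_{jj}\cdot\vec m_{kl}$. With (\ref{TT}) the change is then $8\beta^2x_jd_j\,\vec m_{jj}\cdot\vec V$, where
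\begin{equation}\label{V}
\vec V=e^{u/2}\left[(1+\alpha\tau+\alpha e^{-u}C)\,\vec m_{11}+\Big(\frac1{2C}+\alpha\sinh u\Big)\vec m_{12}\right]+(1\leftrightarrow2,\;u\to-u)\;.
\end{equation}

Combining these integrals according to (\ref{conv}) gives $\Pi=\beta^2(d_1d_2)^3\,\Xi$, with
\begin{align}\label{Xi}
\Xi={}&E_4\left(e^{-u}\Pi_1+e^u\Pi_2+32x_1x_2\,\vec m_{11}\cdot\vec m_{22}\right)+E_0\,\Pi_1\Pi_2\nonumber\\
&+8\vec V\cdot\left(x_1e^{u/2}\Pi_2\,\vec m_{11}+x_2e^{-u/2}\Pi_1\,\vec m_{22}\right)\;.
\end{align}
The probability density of the double dot, with respect to $du\,d{\cal A}_1\,d{\cal A}_2$, is therefore
\begin{equation}\label{double}
\frac{\beta^{3/2}}{36\pi^{5/2}}\;\frac{p_1y_1e^{-u/2}+p_2y_2e^{u/2}}{\sqrt C}
\int d\hat n_1\,d\hat n_2\;e^{-\alpha(UC-\tau)-2\sum_jx_j(y_j^2-{\bf n}_j^2)}\;\Xi\;.
\end{equation}

To test this expression we let $x_1,x_2\to\infty$. Then $\rho_j,\mu_j\to0$, and only the term $E_0\Pi_1\Pi_2$ survives. The variable $t=\ln(w_2/w_1)$ has the distribution
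\begin{equation}\label{Pt}
P(t)=(p_1e^{-t/2}+p_2e^{t/2})\,\ell(t)\;,
\end{equation}
with
\[
\ell_{\rm GUE}(t)=\sqrt{\frac{\alpha}{2\pi}}\;e^{-\alpha\cosh t}\left[\cosh\alpha+\Big(\cosh t-\frac1{2\alpha}\Big)\sinh\alpha\right]\;.
\]
For one-channel leads the $t$-integral in (\ref{widths}) gives Bessel functions of half-integer order. The result is Eq.~(12) of Tschersich and Efetov \cite{TE}, including its normalization.

The distribution factorizes when the network is a tree and only dot 1 carries a field. Every bond current then vanishes, and $b_1$ and the $\delta_{jk}$ of the bonds are independent variables in (\ref{Pi}). Hence $\Pi=d_1^2\Pi_1\prod_{\rm bonds}\beta_{jk}^2d_j^2d_k^2E_4$, and the spheres can be integrated out starting from the leaves. Define
\[
{\cal Z}=\int d\hat n\;e^{\alpha\tau}=\frac{3(\alpha\cosh\alpha-\sinh\alpha)}{\alpha^3}\;,\qquad \kappa=\alpha\,\frac{d\ln{\cal Z}}{d\alpha}\;,
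\]
and note that $\int d\hat n\,e^{\alpha\tau}\alpha^2(1-\tau^2)=4\kappa{\cal Z}$. Under the weighted distribution $w_1P(w,\rho)$, the rigidity of dot 1 obeys (\ref{single}), whatever the couplings. Given its predecessor, each further dot has the distribution
\begin{equation}\label{kernel}
\frac{\beta^{3/2}{\cal Z}}{6\pi^{3/2}}\,e^{-3u/2}\left[\partial_U^2+\partial_C^2+1-\kappa-2(1+\kappa)U\partial_U\right]\frac{e^{-\alpha UC}}{\sqrt C}\;du\,d{\cal A}\;,
\end{equation}
where $\alpha$, $\beta$, $u$ and $C$ refer to the connecting bond.

We reach zero field by letting $x_1\to0$, and this limit commutes with $N\to\infty$. To see this, note that now ${\cal H}\psi^*=2iA_1\psi_1^*$. One column of ${\cal H}_\perp$ therefore has elements of variance $O(x_1y_1^2/w_1)$. With this extra factor, the estimates below (\ref{main}) bound the finite-$N$ distribution by
\[
{\rm const}\times(1+{\cal B})^{-m}\,x_1y_1\,dy_1\prod_{\rm bonds}du\,d{\cal A}\;.
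\]
They bound its deviation from the limit by $o(1)$ times the same expression. Since ${\cal B}\ge x_1y_1^2+\sum_{\rm bonds}\alpha UC$, the convergence is uniform in $0<x_1\le1$.

As $x_1\to0$, all $\rho_j$ approach the unit circle. On the bond from $j$ to $k$ the ratio $y_k/y_j$ tends to $e^\xi$, where $(\xi,\theta)$ are horocyclic coordinates centered at $\rho_j$. In these coordinates
\[
C=\cosh\xi+\theta^2\;,\qquad d{\cal A}=\sqrt2\,e^{\xi/2}d\xi\,d\theta\;,\qquad t=\ln(w_k/w_j)=u+\xi\;.
\]
The $\theta$-integral in (\ref{kernel}) is
\[
\int d\theta\,\frac{e^{-\alpha UC}}{\sqrt C}=\int_\beta^\infty\frac{ds\;e^{-2sU\cosh\xi}}{\sqrt{s(s-\beta)}}\;,
\]
and $\partial_C$ becomes a derivative with respect to $\cosh\xi$. Putting $v=u-\xi$, we have
\[
2U\cosh\xi=\cosh t+\cosh v\;,\qquad U^2+\cosh^2\xi=1+\cosh t\cosh v\;,\qquad e^{-3u/2+\xi/2}=e^{-t/2-v}\;.
\]
The $v$-integral gives the modified Bessel functions $K_0$ and $K_1$. Under the weighted distribution, the variables $t$ of different bonds are thus independent, with densities $e^{-t/2}\ell_{\rm GOE}(t)$, where
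\begin{align}\label{ell}
\ell_{\rm GOE}(t)=\frac{\alpha^{3/2}{\cal Z}}{12\pi^{3/2}}\int_\beta^\infty\frac{ds\;e^{-s\cosh t}}{\sqrt{s(s-\beta)}}\,
\Big\{&\left[4s^2+(3+\kappa)(1+2s\cosh t)\right]K_1(s)\nonumber\\
&+2s\,(1+\kappa+2s\cosh t)\,K_0(s)\Big\}\;.
\end{align}
One-dimensional kernels of this kind are known from $\sigma$-model studies of the Bethe lattice with orthogonal symmetry \cite{Bethe}. We have not compared (\ref{ell}) with them.

For two dots, Eqs.~(\ref{Pt}) and (\ref{ell}) are the exact mixing distribution of two coupled GOEs. They determine the distribution of eigenvector components that was modeled phenomenologically in Ref.~\cite{BGH}. For $\alpha\to0$ we find $\ell_{\rm GOE}\to\sqrt\alpha/\pi^{3/2}$. This agrees with the two-level approximation, in which $\ell$ is the mean absolute coupling $\sqrt{2\beta/\pi}$ times the level density $1/\pi$ of $S_j$.

The peak distribution at zero field is especially simple for two equal dots, each with a one-channel lead of the same mean width. At fixed $t$, the inverse widths are independent stable variables of index $1/2$, and their sum is of the same type. It follows that $g$ has a Porter-Thomas distribution with mean $2(w_1^{-1/2}+w_2^{-1/2})^{-2}$. Averaging with (\ref{Pt}) gives
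\begin{equation}\label{Pg}
P(g)=\frac1{\sqrt{\pi g}}\int_{-\infty}^\infty dt\;\ell_{\rm GOE}(t)\,\cosh^{3/2}\frac t2\,\cosh\frac t4\;\exp\left(-g\cosh\frac t2\cosh^2\frac t4\right)\;.
\end{equation}
For $\alpha\to\infty$, $\ell_{\rm GOE}$ tends to $\delta(t)$ and we recover the single-dot result $e^{-g}/\sqrt{\pi g}$.

In conclusion, the exact theory of widths and conductance peaks in the orthogonal-unitary crossover extends from one chaotic dot to any finite network described by (\ref{ens}). The leads enter only through their correlation matrices. The network enters through Eq.~(\ref{main}), which describes how a resonance divides its weight among the dots and how its phase rigidity varies between them. Contacts with a few open channels, and separate charging energies for the individual dots, lie outside this ensemble and are not treated here.

\end{document}
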